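\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{conv}[subsubsection]{Convention}
\newtheorem*{conv*}{Convention}
\newtheorem{notation}[subsubsection]{Notation}

\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fK}{\mathfrak K}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\pd}{{\operatorname{pd}}}
\newcommand{\spe}{{\operatorname{sp}}}
\newcommand{\sh}{{\operatorname{sh}}}

\begin{document}

\title[Lattices and properness]{Lattices and the properness of the stack of predeformable maps}
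\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $W\to B$ be a degeneration whose singular fiber has two smooth components crossing along a divisor $D$, or let $(W,D)$ be a smooth pair. Jun Li \cite{Li} introduced the stack $K_\pd$ of predeformable stable maps to expansions of $W$, and proved its properness for projective targets. Abramovich and Fantechi \cite[Theorem 2.2.1]{AF} showed, for $W$ a Deligne--Mumford stack, that the morphism $K_\pd\to K(W)$ to the stack of ordinary stable maps is proper. This note gives a simpler proof of their theorem.

The main difficulty is to find the expansion in which a one-parameter family of maps has its limit. Li modifies the target until the limit is nondegenerate. Abramovich and Fantechi add sections to the curve and follow them in a moduli space of expanded configurations, which they first construct from spaces of weighted stable maps; see \cite{KKO} for a related method.

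Here we write the expansion down. An expansion over a field is a chain of one-dimensional vector spaces, and to extend it over a discrete valuation ring is to choose finitely many lattices in these spaces. Each component of the ordinary stable limit defines a lattice. These lattices, with the two fixed ends of the chain, are the only possible choice. No configuration spaces, weighted stable maps or auxiliary sections are needed. Apart from the standard presentation of expansions, the only results on moduli that we use are those of Abramovich and Vistoli \cite{AV} on stable maps to a fixed target. We also prove that the morphism is of finite type, which is left implicit in \cite{AF}.

The lattice of a component is a form of the position of a vertex of the tropical curve. Subdividing the target at such positions is a familiar idea from \cite{NS,R}; see also \cite{GS}, and \cite{Mok} for configurations of points. Lattices have the advantage of applying unchanged when the generic target is already expanded, and of keeping track of isomorphisms. The plan of choosing the target first and then examining the trees contracted by stabilization comes from \cite{AF}. Lemmas \ref{L:local}, \ref{L:tree} and \ref{L:stable} are versions of \cite[Lemma 2.7]{Li}, \cite[Lemma 2.2.3]{AF} and \cite[Lemma 3.2]{Li} respectively, and each is given a short direct proof.

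\begin{conv*}
The base field is algebraically closed, and points of moduli stacks are geometric points. Targets are tame Deligne--Mumford stacks, locally of finite type and with finite inertia, so that twisted stable maps in the sense of \cite{AV} are defined. We omit the word ``twisted''. Targets need not be proper or quasi-projective.
\end{conv*}

\section{Expansions and lattices}

We recall Li's expansions in a form which covers pairs and degenerations together. We then determine all their extensions over a discrete valuation ring.

\subsection{Notation for targets}

\begin{conv}\label{C:targets}
Throughout, $W\to B$ is one of the following.
\begin{enumerate}
\item[(a)] A flat morphism from a smooth stack to a smooth curve, with one singular fiber $W_{b_0}=X_1\sqcup_DX_2$, where $X_1$ and $X_2$ are smooth and cross transversally along $D$.
\item[(b)] Such a union $W=X_1\sqcup_DX_2$ over a point $B$, with a trivialization of $N_{D/X_1}\otimes N_{D/X_2}$.
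\item[(c)] A smooth stack $W=X_1$ over a point $B$, with a smooth divisor $D$.
\end{enumerate}
\end{conv}

Properness is local on $B$, so in case (a) we assume that $b_0$ is cut out by a function $t$. In the other cases put $t=0$. Then $W$ carries a line bundle $L$ with homomorphisms
\[
\cO_W\xrightarrow{\ x\ }L\xrightarrow{\ y\ }\cO_W,\qquad yx=t.
\]
In (a) take $L=\cO(X_2)$, with $x$ and $y$ cutting out $X_2$ and $X_1$. In (b) glue $\cO_{X_1}(D)$ to $\cO_{X_2}(-D)$; here $x$ is the canonical map on $X_1$ and zero on $X_2$, and the other way round for $y$. In (c) take $L=\cO(D)$, with $x$ canonical and $y=0$.

\subsection{Expansions as chains}\label{S:chains}

\begin{definition}
A \emph{chain} over a $B$-scheme $S$ is a sequence of line bundles and homomorphisms
\[
\cO_S\xrightarrow{\sim}M_0\xrightarrow{t_0}M_1\xrightarrow{t_1}\cdots
\xrightarrow{t_{n-1}}M_n\xrightarrow{\sim}\cO_S
\]
with composite $t$. In case (c) we require $t_{n-1}=0$. A chain over a local ring is \emph{reduced} if no $t_j$ is invertible.
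\end{definition}

A point of the associated expansion $\cW\to W_S$ is a way of inserting $L$ in the chain. Precisely, let $U_j\to W_S$, for $0\le j<n$, parametrize factorizations
\[
M_j\xrightarrow{\ x_j\ }L\xrightarrow{\ y_j\ }M_{j+1}
\]
of $t_j$ for which the resulting maps $\cO\to L$ and $L\to\cO$ are $x$ and $y$. Let $V_j\to W_S$, for $0\le j\le n$, parametrize isomorphisms $M_j\simeq L$ with the same property. Then $V_j$ is the open locus in $U_j$ where $x_j$ is invertible, and also the open locus in $U_{j-1}$ where $y_{j-1}$ is invertible. Gluing the $U_j$ along these loci gives $\cW$. (If $n=0$, then $t$ is invertible and $\cW=V_0=W_S$.) The morphism $\cW\to W_S$ is representable and proper.

The \emph{special locus} $\cW^\spe$ is the complement of $\bigcup V_j$. It is the union of the loci $D_j=\{x_j=y_j=0\}\subset U_j$.

Over a field, the chain with $n=\ell+1$ and all $t_j=0$ gives the usual expansion $W(\ell)$. Its \emph{exceptional components} $P_1,\dots,P_\ell$ are $\PP^1$-bundles over $D$, with $P_j=D_{j-1}\cup V_j\cup D_j$. Its automorphism group is $\GG_m^\ell$, whose $j$-th factor rescales $M_j$. In case (c) the locus $V_n$ is empty and $D_\ell$ is the \emph{boundary divisor}. All other $D_j$ lie in the singular locus.

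Let $T$ be the stack of expansions of $W\to B$. We use it through the following presentation.
\begin{quote}
The construction of $\cW$ commutes with base change, and is unaffected by identifying two terms joined by an invertible arrow. Over a field or a strictly henselian local ring $R$, it is an equivalence from the groupoid of reduced chains to $T(R)$.
\end{quote}
After choosing bases of the $M_j$ this is Li's definition \cite[Sections 1 and 4]{Li}: the $U_j$ are the charts of his standard family with parameters $t_j$, taken modulo change of bases and insertion of parameters equal to $1$. For its agreement with the definition used in \cite{AF}, see \cite[Theorem 1.3.2]{ACFW}. The language of line bundles comes from \cite[Section 8]{ACFW}.

We shall need a polarization. For $0<j<n$, glue $L$ on $\bigcup_{i<j}U_i$ to $M_j$ on $\bigcup_{i\ge j}U_i$ by the tautological isomorphism on $V_j$, and call the resulting line bundle $G_j$. A generator of $M_j$ acquires a simple pole along $D_{j-1}$, so $G_j$ has degree $-1$ on the fibers of $P_j$ and degree $0$ on those of the other exceptional components. Hence $\bigotimes G_j^{-1}$ is relatively ample for $\cW\to W_S$.

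\subsection{Extensions over a valuation ring}

\begin{notation}\label{N:dvr}
From now on $R$ is a complete discrete valuation ring with algebraically closed residue field, fraction field $F$ and valuation $\nu$. The scheme $\Delta=\Spec R$ is given a morphism to $B$. Its generic and closed points are $\eta$ and $s$.
\end{notation}

Fix an expansion $\cW_\eta$ over $\eta$. Its reduced chain consists of one-dimensional $F$-vector spaces $N_0,\dots,N_m$, joined by zero maps. A \emph{lattice} is a free $R$-submodule of rank one of some $N_k$. We order the lattices totally, first by $k$ and then by inclusion. The trivializations at the two ends of the chain give lattices $\alpha\subset N_0$ and $\omega\subset N_m$, and $\alpha\le\omega$ because $t\in R$.

An \emph{extension} of $\cW_\eta$ is an object of $T(\Delta)$ together with an identification of its generic fiber with $\cW_\eta$.

\begin{lemma}\label{L:lattices}
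Extensions of $\cW_\eta$ have no nontrivial automorphisms. They correspond bijectively, up to isomorphism, to the finite sets $I$ of lattices which have least element $\alpha$, greatest element $\omega$, and a member in every $N_k$. In case (c) one requires also that $\omega$ be the only member in $N_m$.
\end{lemma}

\begin{proof}
Let $M_\bullet$ be the reduced chain of an extension. The chain $N_\bullet$ is obtained by tensoring with $F$ and identifying terms joined by a nonzero arrow. Thus each $M_j$ is a lattice, and each $t_j$ is either a strict inclusion or the zero map from a lattice in some $N_k$ to one in $N_{k+1}$. The set $I=\{M_j\}$ is therefore as stated, and it determines the chain and the identification up to unique isomorphism. Conversely, given $I$, list its members in increasing order and join them by inclusions and zero maps.
\end{proof}

We write $V_M$ for the open substack of the extension indexed by $M\in I$. The exceptional components of its closed fiber are indexed by $I\smallsetminus\{\alpha,\omega\}$.

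Let $O\supset R$ be a discrete valuation ring with the same uniformizer as $R$, and with fraction field $E$. An \emph{arc} is a $B$-morphism $\Spec O\to W$ together with a lifting $p:\Spec E\to\cW_\eta\smallsetminus\cW_\eta^\spe$, over $\eta$, of its generic point. For any extension $\cW$, properness of $\cW\to W_\Delta$ extends $p$ uniquely to a lifting $\Spec O\to\cW$. The image of the closed point is the \emph{limit} of the arc.

\begin{proposition}\label{P:arcs}
Suppose given finitely many arcs, with at least one in each exceptional component of $\cW_\eta$. Up to unique isomorphism, there is exactly one extension $\cW$ such that no limit lies in $\cW^\spe$ and every exceptional component of $\cW_s$ contains a limit.
\end{proposition}

\begin{proof}
An arc $p$ lies in $V_k\subset\cW_\eta$ for a unique $k$, so it is an isomorphism $z:N_k\otimes_FE\to L_E$. Write $L_O\subset L_E$ for the pullback of $L$ to $O$. Since $R$ and $O$ have the same uniformizer, there is a unique lattice $\lev(p)\subset N_k$, the \emph{level} of $p$, such that
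\[
z\bigl(\lev(p)\otimes_RO\bigr)=L_O .
\]
If $k=0$ then $z=x$, and if $k=m$ then $z^{-1}=y$. As $x$ and $y$ are defined over $O$, it follows that $\alpha\le\lev(p)\le\omega$. In case (c) we have $k<m$.

Consider the extension given by a set $I$, and let $M\in I$. By the definition of $V_M$, the limit of $p$ lies in $V_M$ if and only if $M\subset N_k$ and $z$ restricts to an isomorphism $M\otimes_RO\to L_O$. This says that $M=\lev(p)$. The two conditions of the proposition therefore hold exactly when
\[
I=\{\alpha,\omega\}\cup\{\lev(p): p\text{ one of the given arcs}\}.
\]
By hypothesis this set has a member in every $N_k$, so Lemma \ref{L:lattices} applies.
\end{proof}

\section{Properness for predeformable maps}

We apply Proposition \ref{P:arcs} to the local rings of a family of curves at the generic points of its closed fiber.

\subsection{Notation and cited results}

Let $K(W)$ be the stack of stable maps to the fibers of $W\to B$, and let $\fK$ be the stack of stable maps $f:C\to\cW$ to the fibers of the universal expansion over $T$. Markings are left out of the notation. Nodes and markings are the \emph{distinguished points} of $C$.

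A component of $C$ is \emph{degenerate} if it maps into $\cW^\spe$. Let $q\in C$ map to $D_j$. We say that $f$ is \emph{predeformable at $q$} in either of two cases:
\begin{itemize}
\item $D_j$ is the boundary divisor and $q$ is marked;
\item $D_j$ lies in the singular locus, $q$ is a node $uv=0$, and in the strict henselization at $q$ we have $f^*x_j=u^r$ and $f^*y_j=v^r$ up to units, for some $r>0$.
\end{itemize}
The map is \emph{predeformable} if it has no degenerate component and is predeformable at every point of $f^{-1}(\cW^\spe)$. The predeformable maps with finite automorphism group in $\fK$ form a locally closed substack $K_\pd$, which is given the reduced structure. (Predeformability is a constructible condition, and Lemma \ref{L:local} shows that it is closed among maps with no degenerate component.)

In characteristic zero this is the stack of \cite{AF}: the units can be absorbed in $u$ and $v$, and the locus of finite automorphism groups is the largest open Deligne--Mumford substack. Our wording makes the theorem valid in characteristic $p$ as well. There one cannot restrict to the Deligne--Mumford locus, as is shown by the covers $u\mapsto u^p+cu$ of a line disjoint from $D$, with $c\to0$.

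Composing with $\cW\to W$ and stabilizing \cite[Proposition 9.1.1]{AV} gives a stable map $\bar f:\bar C\to W$, unique up to unique isomorphism. This defines $K_\pd\to K(W)$. In each fiber, $C\to\bar C$ is an isomorphism over a dense open set and contracts some trees of rational curves. Each tree carries at most two distinguished points besides its inner nodes. We call the components in these trees \emph{hidden}, and the others \emph{visible}.

\begin{theorem}[{\cite[Theorem 1.4.1]{AV}}]\label{T:AV}
Let $Y$ be a proper tame Deligne--Mumford stack over a noetherian scheme $S$, with projective coarse space. The stack of stable maps to $Y$ of given genus, number of markings and degree is proper over $S$. It is quasi-finite over the corresponding stack for the coarse space of $Y$.
\end{theorem}

\subsubsection{Maps to a fixed expansion}\label{S:fixed}
Fix a stable map $\bar f:\bar C\to W$ and an expansion $\cW$ over a noetherian scheme $S$. Working \'etale locally on $S$, assume that the coarse curve of $\bar C$ is projective. Then
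\[
Y=\bar C\times_{W_S}\cW
\]
is projective over $\bar C$, so Theorem \ref{T:AV} applies to it.

Let $\fK(\bar f,\cW)$ be the stack of stable maps $C\to\cW$ whose stabilization is identified with $\bar f$. These are the same as stable maps $C\to Y$ for which $C\to\bar C$ stabilizes to the identity of the marked curve $\bar C$. Indeed, the two stability conditions agree on hidden components, and on visible ones they follow from the stability of $\bar f$. Stabilizing to the identity is a closed condition, since the stack of stable maps to $\bar C$ is separated. Hence \emph{the part of $\fK(\bar f,\cW)$ of any given degree in $Y$ is proper over $S$.}

\subsection{The theorem and its proof}

\begin{theorem}\label{T:main}
In each case of Convention \ref{C:targets}, the morphism $K_\pd\to K(W)$ is proper.
\end{theorem}

\begin{lemma}\label{L:local}
Let $f:C\to\cW$ be an object of $\fK(\Delta)$ with $f_\eta$ predeformable. If $q\in C_s$ maps to $\cW^\spe$ and lies on no degenerate component, then $f_s$ is predeformable at $q$.
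\end{lemma}

\begin{proof}
The strict henselization $A$ of $C$ at $q$ is $R[u]^\sh$ or $(R[u,v]/(uv-a))^\sh$, with $\nu(a)>0$. The irreducible components of $\Spec A$ are normal surfaces. Suppose $f(q)\in D_j$. After trivializing the line bundles, $x_j$ and $y_j$ pull back to nonunits $g,h\in A$ with $gh=t_j$. By hypothesis, exactly one of $g,h$ vanishes on each branch of $C_s$ at $q$.

{\sc Case 1:} $t_j\ne0$. On each component of $\Spec A$, the divisors of $g$ and $h$ are nonempty and lie in the closed fiber. That component therefore contains two branches, so $q$ is a node and $a\neq0$. Say $g$ vanishes on the branch $Z$ where $u=0$, and $h$ on the other branch. Then
\[
\operatorname{div}g=\nu(t_j)\,Z,\qquad \operatorname{div}u=\nu(a)\,Z,
\]
so $g^{\nu(a)}/u^{\nu(t_j)}$ is a unit. Likewise $h^{\nu(a)}/v^{\nu(t_j)}$ is a unit. Restricting to the branches, we find that both contact orders equal $\nu(t_j)/\nu(a)$.

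{\sc Case 2:} $t_j=0$. On each component of $\Spec A$ one of $g,h$ is zero, and the divisor of the other is nonempty and has no component in the closed fiber. The generic points of this divisor are points of $C_\eta$ mapping to $D_j$. If $D_j$ is the boundary divisor, they are marked, and hence so is $q$. Otherwise they are nodes of $C_\eta$. Then $A=(R[u,v]/(uv))^\sh$, and the divisor is supported on $u=v=0$. On the component $R[u]^\sh$ the nonzero function among $g,h$ is thus a unit times a power of $u$, and similarly on $R[v]^\sh$. So the condition at $q$ is the same as the condition at the node of $C_\eta$, where it holds.
\end{proof}

\begin{lemma}\label{L:tree}
Let $f:C\to\cW$ be a point of $\fK$ with stabilization $\bar f$. Assume that on nondegenerate components only distinguished points map to $\cW^\spe$. Then each hidden component covers a fiber of some $P_j\to D$, with exactly one point over each of $D_{j-1}$ and $D_j$, and has no other distinguished point. In particular it is nondegenerate.
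\end{lemma}

\begin{proof}
A hidden component maps to a point of $W$. If $f$ contracts it, then it has at least three distinguished points, by stability. Otherwise it covers a fiber of some $P_j$, and has distinguished points over both $D_{j-1}$ and $D_j$. But the numbers of distinguished points on the $c$ components of a contracted tree add up to at most $2(c-1)+2=2c$. So every component has exactly two.
\end{proof}

\begin{lemma}\label{L:stable}
A predeformable map $f:C\to\cW$ lies in $K_\pd$ if and only if every exceptional component of $\cW$ contains the image of a visible component.
\end{lemma}

\begin{proof}
View $f$ as a stable map to $Y$, as in \ref{S:fixed}. This map and $\bar f$ have finitely many automorphisms. So $f$ lies in $K_\pd$ exactly when the group
\[
H=\{\lambda\in\GG_m^\ell:\ \lambda\circ f\simeq f\text{ as stable maps to }Y\}
\]
is finite, where $\ell$ is the number of exceptional components.

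An isomorphism of maps to $Y$ commutes with $C\to\bar C$, so it is the identity at the generic point of each visible component. If such a point maps to $V_j$, then $\lambda_j=1$ for all $\lambda\in H$. This proves that the condition is sufficient.

Suppose instead that only hidden components meet $V_j$, and let $\lambda$ lie in the $j$-th factor. By Lemma \ref{L:tree}, on coarse spaces each of these components maps to a fiber by $u\mapsto u^r$ for some $r$. The effect of $\lambda$ is undone by rescaling each $u$, which fixes the distinguished points. So all the $\lambda\circ f$ have isomorphic coarse maps. By the quasi-finiteness in Theorem \ref{T:AV} they fall into finitely many isomorphism classes, and $H$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We check the valuative criterion over $\Delta$ as in Notation \ref{N:dvr}, and then that the morphism is of finite type. This suffices by \cite[Chapter 7]{LMB}; see also \cite[Section 2.1]{AV}. Let $\bar f:\bar C\to W$ be a stable map over $\Delta$, and let $f_\eta:C_\eta\to\cW_\eta$ be a lifting of $\bar f_\eta$ to $K_\pd$.

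{\sc Step 1:} the expansion. Let $\xi$ be a generic point of $\bar C_s$. Since $\bar C_s$ is reduced, $\cO_{\bar C,\xi}$ is a discrete valuation ring with the same uniformizer as $R$. Its fraction field is the function field of a visible component of $C_\eta$, so $\bar f$ and $f_\eta$ define an arc. Every visible component of $C_\eta$ arises in this way, because $\bar C$ is proper and flat over $\Delta$. By Lemma \ref{L:stable}, these arcs satisfy the hypothesis of Proposition \ref{P:arcs}. Let $\cW$ be the extension which it provides.

For any lifting of $\bar f$ to $\fK$ extending $f_\eta$, the contraction $C\to\bar C$ is an isomorphism over each $\xi$. The limits of the arcs in its target are therefore the images of the generic points of the visible components of $C_s$. Note also that a finite base change of $\Delta$ changes neither the closed fibers nor these limits.

{\sc Step 2:} uniqueness. If a lifting lies in $K_\pd$, then its target satisfies the two conditions of Proposition \ref{P:arcs}: the first because no component is degenerate, the second by Lemma \ref{L:stable}. So its target is uniquely isomorphic to $\cW$ as an extension of $\cW_\eta$. Since $\fK(\bar f,\cW)$ is separated, the given isomorphism over $\eta$ between two such liftings extends uniquely over $\Delta$.

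{\sc Step 3:} existence. By \ref{S:fixed}, after a finite base change $f_\eta$ extends to a stable map $f:C\to\cW$ with stabilization $\bar f$. The visible components of $C_s$ are nondegenerate by the choice of $\cW$. Lemma \ref{L:local} shows that $f_s$ satisfies the hypothesis of Lemma \ref{L:tree}, so the hidden components are nondegenerate too. Now Lemma \ref{L:local} applies at every point of $f_s^{-1}(\cW^\spe)$, and $f_s$ is predeformable. It lies in $K_\pd$ by Lemma \ref{L:stable} and the choice of $\cW$. As $\Delta$ is reduced, $f$ is an object of $K_\pd(\Delta)$.

{\sc Step 4:} finite type. The morphism is locally of finite type, since $\fK$ is. Let $\bar f:\bar C\to W$ now be a stable map over an affine scheme $S$ of finite type, with projective coarse curve. We must show that $K_\pd\times_{K(W)}S$ is quasi-compact.

By Lemma \ref{L:stable}, the number $\ell$ of exceptional components is at most the number of components of a fiber of $\bar C$, which is bounded. So all points come from finitely many stacks $\fK(\bar f,\cW)$: one with $\cW=W_S$, and one for each of finitely many constant expansions $W(\ell)$ over $\{t=0\}\subset S$. By \ref{S:fixed} it is enough to bound the degree of a predeformable map in each of these.

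Polarize $Y$ by the product of $\bigotimes G_j^{-1}$ and a sufficiently ample bundle from the coarse curve of $\bar C$. The second factor has the same degree on $C$ as on $\bar C$. We claim that $\deg f^*G_j=0$. Choose a basis of each $M_i$, and let $e$ be the generator of $G_j$ on $\bigcup V_i$ given on $V_i$ by the basis of $M_{\min(i,j)}$. For $i\ge j$ it extends to a generator on $U_i$. For $i<j$ we have $G_j=L$ on $U_i$, with $e=x_i$ on $V_i$ and $e=y_i^{-1}$ on $V_{i+1}$. Thus the zeros and poles of $f^*e$ occur only at nodes over these $D_i$. By predeformability each such node has a zero on one branch and a pole of the same order on the other. They cancel, which proves the claim and the theorem.
\end{proof}

\begin{corollary}
If $W\to B$ is proper with projective coarse space, then the part of $K_\pd$ with given genus, number of markings and degree in $W$ is proper over $B$.
\end{corollary}

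\begin{proof}
Combine Theorem \ref{T:main} with Theorem \ref{T:AV} for $W\to B$.
\end{proof}

\end{document}
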